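# How many functional principal components can be estimated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ random curves, each with noise at $m$ random points. The covariance eigenvalues decay like $k^{-a}$. Under explicit moment and smoothness conditions, we determine the minimax risk for the $j$th eigenfunction for every $(n,m,j)$, up to constants. Consistent estimation is possible exactly when $j=o(n^{1/2}\wedge(nm^2)^{1/(2a+2)})$, and the optimal rate is attained adaptively. The estimator is read off from unbiased estimates of a characteristic polynomial and an adjugate matrix. The same method gives a bound for classical PCA with an arbitrary spectrum. Just beyond our smoothness condition, we show that the known two-term rate formula is false for large indices.

## 1. Setting and results

### 1.1 The model

Let $X_1,\dots,X_n$ be independent copies of a centered process $X$ on $[0,1]$, with covariance operator $C=\sum_k\mu_k\,\phi_k\otimes\phi_k$. For $m\ge2$ we observe $T_{ih}$ and
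$$Y_{ih}=X_i(T_{ih})+\varepsilon_{ih},\qquad i\le n,\ h\le m .$$
The $T_{ih}$ are uniform on $[0,1]$. The errors are i.i.d. and centered, with unknown law. Curves, times and errors are mutually independent.

Fix an orthonormal basis $(e_k)$ of $L^2[0,1]$ with $\sup_t\sum_{k\le K}e_k(t)^2\le L_0K$ for all $K$. Let $\Pi_K$ project onto $\mathcal V_K=\operatorname{span}(e_1,\dots,e_K)$. For operators, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the Hilbert–Schmidt and nuclear norms.

Fix $a>1$, $s,\tau>0$, $q\in[1,2]$ and a sufficiently large constant $L$. The class $\mathcal P$ consists of the models satisfying:

- **(A1)** $\sup_t\mathbb EX(t)^4\le L$, $\ \mathbb E\varepsilon^2\le L$, and $\mathbb E\langle X,f\rangle^4\le L\langle f,Cf\rangle^2$ for all $f$.
- **(A2)** $\mu_k\le Lk^{-a}$ and $\mu_k-\mu_{k+1}\ge k^{-a-1}/L$.
- **(A3)** $\|(I-\Pi_K)\phi_k\|\le Lk^\tau K^{-s}$ whenever $K\ge2k^q$.

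This is the class of Yan and Yao [14], with their sub-Gaussian assumptions weakened to moment bounds. The standard case is $\tau=s$, where $\phi_k$ has smoothness $s$ and oscillates at frequency $k$.

The subclass $\mathcal P_Q$ also satisfies:

- **(Q)** $\operatorname{Var}\langle X,MX\rangle\le L\|C^{1/2}MC^{1/2}\|_2^2$ for all finite-rank $M$.

Condition (Q) holds for Gaussian processes, and more generally for independent scores with bounded kurtosis.

For unit vectors put $\ell(f,\phi)=1-\langle f,\phi\rangle^2$. This is within a factor 2 of $\min_\pm\|f\pm\phi\|^2$, and $\sqrt\ell$ is a metric on lines. Let $\mathcal R_j(\mathcal P)=\inf_{\hat\phi}\sup_{\mathcal P}\mathbb E\,\ell(\hat\phi,\phi_j)$. Define
$$\beta=\frac{j^a}m,\qquad N=\frac n{(1+\beta)^2},\qquad \nu=\frac{\beta(1+\beta)}n\le\frac1N,$$
$$r=r_1+r_2,\qquad r_1=\frac{j^2}N,\qquad r_2=\big(j^{\tau/s}\nu\big)^{2s/(2s+1)} .$$
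Implicit constants never depend on $n,m,j,K$.

### 1.2 Previous results

Hall, Müller and Wang [8] treated fixed $j$. Zhou, Wei and Yao [15] proved upper bounds for diverging $j$ when $j=o(n^{1/(2a+2)})$.

The best previous result is due to Yan and Yao [14]. They proved that $r$ is the minimax rate in probability when $j=o((n/\log n)^{1/(2a+2)})$ and several further growth conditions hold. For $a=s=\tau=2$ they enlarge the range to $j=o(n^{1/4}\wedge(nm)^{1/6}\wedge(nm^2)^{2/15})$. Their tuning uses $a$, $s$ and $\tau$. These results leave open how many components can be estimated at all.

For fully observed curves, relative perturbation theory [10, 12] reaches indices within logarithmic factors of $\sqrt n$. Wahl [13] gave non-asymptotic lower bounds in that setting.

### 1.3 New results

**Theorem 1.** Let $s\ge1/2$ and $\tau<2s-1/2$. This includes $\tau=s>1/2$.

**(a)** For all $n\ge1$, $m\ge2$ and $j\ge1$,
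$$\mathcal R_j(\mathcal P_Q)\asymp\min(1,r).$$

**(b)** On the larger class, $\mathcal R_j(\mathcal P)\lesssim r+\exp\{-cn/(j\log 2j)^2\}$ for some $c>0$. Hence $\mathcal R_j(\mathcal P)\asymp\min(1,r)$ whenever $j\log^2(2j)\le\sqrt n$ or $m\log(2j)\le j^a$.

**(c)** Fix $\delta\in(0,1)$. The estimator of Section 4.3 uses only the data, $j$ and one constant $\Gamma$. For every sufficiently large $\Gamma$, it satisfies $\ell(\hat\phi,\phi_j)\lesssim r$ with probability at least $1-\delta$. This holds on $\mathcal P_Q$ for all $n,m,j$, and on $\mathcal P$ when $j\log2j\le c_\delta\sqrt n$. One value of $\Gamma$ serves any compact set of admissible $(a,s,\tau,L)$.

Since $r_2\le r_1^{2s/(2s+1)}$, part (a) answers the question in the title.

**Corollary.** Under the conditions of Theorem 1, $\phi_j$ can be estimated consistently over $\mathcal P_Q$ if and only if
$$j=o\big(n^{1/2}\wedge(nm^2)^{1/(2a+2)}\big).$$

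For $a=s=\tau=2$ the comparison is as follows.

| Design | Range in [14] | Exact range |
|---|---|---|
| $m$ bounded | $j=o(n^{2/15})$ | $j=o(n^{1/6})$ |
| $m\ge n$ | $j=o(n^{1/4})$ | $j=o(n^{1/2})$ |

The threshold $2s-1/2$ in Theorem 1 cannot be raised.

**Theorem 2.** Let $s\ge1/2$, $|\tau-2s|<1/2$ and $m=2$, and let $(e_k)$ be the Walsh–Paley basis. Put $\gamma=1+(2\tau+1)/(4s)$, which exceeds $\gamma_0=\max(2,\tau/s)$. If $j\to\infty$ and $n=o(j^{2a+\gamma})$, then $\liminf\mathcal R_j(\mathcal P_Q)>0$. Yet $r\to0$ as soon as $n/j^{2a+\gamma_0}\to\infty$.

The method does not rely on polynomial decay. In classical PCA it turns Anderson's asymptotic risk $V/n$ [1] into a finite-sample bound, with no condition on the spectrum.

**Theorem 3.** Observe $n$ independent $\mathcal N(0,A)$ vectors in $\mathbb R^K$, with $K<n$. Suppose $A$ has given eigenvalues $\lambda_1\ge\dots\ge\lambda_K>0$, with $\lambda_j$ simple, and unknown eigenvectors $\psi_l$. Put $V=\sum_{l\ne j}\lambda_j\lambda_l/(\lambda_j-\lambda_l)^2$. Then, with an absolute implicit constant,
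$$\tfrac14\min(1,V/n)\le\inf_{\hat\psi}\sup_{(\psi_l)}\mathbb E\,\ell(\hat\psi,\psi_j)\lesssim\min\{1,(V+j)/n\}.$$
If the eigenvalues are unknown, the upper bound holds with an extra factor $\log(2+V)$.

The two bounds match when $V\gtrsim j$. The upper bound is the new part; the lower bound follows Wahl [13].

**What remains open.** Without (Q), a logarithmic window of indices below $\sqrt n$ is unresolved for dense designs. We do not determine the rate at all indices when $\tau\ge2s-1/2$ or $s<1/2$. We do not treat principal subspaces.

**Method and credit.** Each curve yields an unbiased covariance estimate of rank one, which we do not symmetrize. Rank one makes the U-statistics for the determinant and adjugate explicit. Their Hoeffding expansions [9] are dominated by geometric series up to the information limit.

The commutation of expectation with determinants of sums of independent rank-one matrices is used in [5, 11]. Locating eigenvalues through second moments of a characteristic polynomial follows [2]. The benefit of asymmetry in spectral estimation was observed in [4].

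## 2. Estimation through the characteristic polynomial

Let $Z_1,\dots,Z_n$ be i.i.d. real $K\times K$ matrices of rank at most one, with $K<n$. They need not be symmetric. Their mean $A$ is symmetric, with eigenvalues $\lambda_1\ge\dots\ge\lambda_K\ge0$ and orthonormal eigenvectors $\psi_l$.

For the sample mean $\bar Z$, write
$$\det(z-\bar Z)=\sum_kp_kz^{K-k},\qquad\operatorname{adj}(z-\bar Z)=\sum_kB_kz^{K-1-k}.$$
With $(n)_k=n(n-1)\cdots(n-k+1)$, define
$$p(z)=\sum_k\frac{n^k}{(n)_k}p_kz^{K-k},\qquad B(z)=\sum_k\frac{n^k}{(n)_k}B_kz^{K-1-k}.$$
Let $\hat\lambda_j$ be the zero of $p$ with the $j$th largest modulus.

For the analysis we use coordinates in the basis $(\psi_l)$. Put $E=Z_1-A$. Assume that there are $\kappa\ge0$ and a positive diagonal matrix $S=\operatorname{diag}(\sigma_l)\succeq\kappa A$ such that, for all real $M$,
$$\Big(\mathbb E\Big|\sum_{k,l}M_{kl}E_{kl}\Big|^2\Big)^{1/2}\le\|S^{1/2}MS^{1/2}\|_2+\kappa\|A^{1/2}MA^{1/2}\|_1.\tag{1}$$

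Choose numbers $d_l$ with $0<d_j=:g\le\lambda_j$ and $g\le d_l\le|\lambda_l-\lambda_j|$ for $l\ne j$. Group the indices as $G_0=\{l:d_l>\lambda_j\}$ and $G_i=\{l:2^{-i}<d_l/\lambda_j\le2^{1-i}\}$ for $i\ge1$. Define
$$\Lambda=\sum_{i\ge0}\Big(\sum_{l\in G_i}\frac{\sigma_l^2}{d_l^2}\Big)^{1/2}+\kappa\sum_l\frac{\lambda_l}{d_l},\qquad\|u\|_*^2=\sum_l\frac{\sigma_lu_l^2}{d_l^2}.$$
All constants in this section are absolute.

**Theorem 4.** There is an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\lesssim\Lambda^2/n$ on which:

- $\hat\lambda_j$ is real and $|\hat\lambda_j-\lambda_j|\le g/4$;
- $B(\hat\lambda_j)$ is a nonzero multiple of $\psi_j\psi_j^\top+\Delta$.

For all fixed real vectors $u,v$, the matrix $\Delta$ satisfies
$$\mathbb E\big[\mathbf 1_{\mathcal G}(u^\top\Delta v)^2\big]\lesssim\frac{g^2}n\|u\|_*^2\|v\|_*^2.\tag{2}$$
If $\hat\lambda_j$ is instead the zero nearest to $\lambda_j$, then $\Lambda$ may be replaced by $\Lambda_0=(\sum_l\sigma_l^2/d_l^2)^{1/2}+\kappa\sum_l\lambda_l/d_l$.

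### 2.1 U-statistics of minors

Let $F$ be a homogeneous polynomial of degree $k\le n$ in the entries of a matrix, and let $\tilde F$ be its symmetric $k$-linear form. Put
$$\mathcal U[F](Z_1,\dots,Z_n)=\binom nk^{-1}\sum_{i_1<\dots<i_k}\tilde F(Z_{i_1},\dots,Z_{i_k}),$$
and extend $\mathcal U$ linearly. Then $\mathcal U[F]$ is the unique symmetric function that is affine in each argument and equals $F(Z)$ at $(Z,\dots,Z)$. By uniqueness, $\mathcal U$ commutes with affine changes of variable.

Suppose $F$ is a linear combination of $k\times k$ minors. Since each $Z_i$ has rank at most one, $F(\sum_it_iZ_i)$ is affine in each $t_i$. Terms with a repeated index therefore vanish, and $\mathcal U[F]=n^kF(\bar Z)/(n)_k$. Hence
$$p(z)=\mathcal U[\det(z-\cdot)],\qquad B(z)=\mathcal U[\operatorname{adj}(z-\cdot)].\tag{3}$$

**Lemma 5.** Let $E_1,\dots,E_n$ be i.i.d. centered complex square matrices such that
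$$\mathbb E\Big|\sum_{k,l} M_{kl}(E_1)_{kl}\Big|^2\le\sum_{k,l} w_kw_l|M_{kl}|^2$$
for all complex $M$. Let $W_I$ be the U-statistic of the principal minor indexed by $I$, where $|I|\le n$. Then
$$\mathbb E\Big|\sum_Ic_IW_I\Big|^2\le\sum_I|c_I|^2\,|I|!\,(3/n)^{|I|}\prod_{l\in I}w_l^2 .$$

*Proof.* Multilinear terms involving different subsets of the sample are orthogonal. It therefore suffices to treat one size $|I|=k$. The left side is then $\binom nk^{-1}\mathbb E|\tilde F(E_1,\dots,E_k)|^2$, where $F$ is the given combination of minors.

Apply the hypothesis to one matrix at a time. This bounds $\mathbb E|\tilde F|^2$ by the weighted sum of the squared coefficients of $\tilde F$. Each $I$ contributes $(k!)^2$ coefficients, each of modulus $|c_I|/k!$ and weight $\prod_{l\in I}w_l^2$. Different sets $I$ give different monomials. Finally, $\binom nk^{-1}\le(k/n)^k\le k!(3/n)^k$. ∎

### 2.2 Relative error of the determinant

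For $z$ outside the spectrum of $A$, put $\chi(z)=\det(z-A)$ and $R=(z-A)^{-1}=\operatorname{diag}(R_l)$. Define a scalar $f(z)$ and a matrix $\Xi(z)$ by
$$p/\chi=1+f,\qquad B/\chi=(1+f)R+\Xi.\tag{4}$$
For $i=1,2$ put
$$H_i(z)=\Big(\sum_l\sigma_l^2|R_l|^{2i}\Big)^{1/2}+\kappa\sum_l\lambda_l|R_l|^i.$$

**Lemma 6.** If $H_1(z)^2/n$ is at most a small absolute constant, then
$$\mathbb E|f|^2\lesssim\frac{H_1^2}n,\qquad\mathbb E|f'|^2\lesssim\frac{H_2^2}n,\qquad\mathbb E|u^\top\Xi v|^2\lesssim\frac{\|S^{1/2}Ru\|^2\|S^{1/2}Rv\|^2}n .$$

*Proof.* Put $x=Ru$ and $y=Rv$. By scaling, assume $\|S^{1/2}x\|=\|S^{1/2}y\|=1$. Border $E$ with a row and column of index $0$:
$$\tilde E=[x\ \ I]^\top E\,[y\ \ I].$$

*Expansions.* Write $D=z-A$ and $R_I=\prod_{l\in I}R_l$, and let $I$ range over subsets of $\{1,\dots,K\}$. Expansion in principal minors gives
$$\det(D-E)=\chi\sum_I(-1)^{|I|}R_I\det E_{I,I}.$$
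Next, $(D-E)^{-1}-R=R\{E+E(D-E)^{-1}E\}R$. With the Schur complement formula, this gives the polynomial identity
$$u^\top\{\operatorname{adj}(D-E)-\det(D-E)R\}v=-\det\{(0\oplus D)-\tilde E\}.$$
Expand the right side in principal minors as well, and apply $\mathcal U$. By (3), with $W$ now referring to $\tilde E$,
$$f=\sum_{I\ne\emptyset}(-1)^{|I|}R_IW_I,\qquad u^\top\Xi v=\sum_I(-1)^{|I|}R_IW_{I\cup\{0\}}.\tag{5}$$

*Weights.* Put $\lambda_l'=\kappa\lambda_l$ and $\sigma_0=\lambda'_0=1$. The matrices $[S^{1/2}x\ \ I]$ and $[(\kappa A)^{1/2}x\ \ I]$ have operator norm at most $\sqrt2$, and likewise for $y$. Apply (1) to real and imaginary parts. The root mean square of $\sum M_{kl}\tilde E_{kl}$ is then at most a constant times
$$\big\|(\sqrt{\sigma_k\sigma_l}\,M_{kl})\big\|_2+\big\|(\sqrt{\lambda'_k\lambda'_l}\,M_{kl})\big\|_1 .$$
For a probability vector $\pi$, Hölder's inequality for Schatten norms gives
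$$\|M'\|_1\le\|((\pi_k\pi_l)^{-1/4}M'_{kl})\|_2.$$
So Lemma 5 applies to $\tilde E$ with $w_l\asymp\sigma_l+\lambda_l'/\sqrt{\pi_l}$, where $0/0=0$. Choose $\pi_0=1/3$ and
$$\pi_l=\frac13\sum_{i=1}^2\frac{\lambda_l|R_l|^i}{\sum_k\lambda_k|R_k|^i}\qquad(l\ge1).$$
Then $w_0\lesssim1$ and $\sum_{l\ge1}w_l^2|R_l|^{2i}\lesssim H_i^2$ for $i=1,2$.

*Summation.* Put $\alpha_l=w_l^2|R_l|^2$ and $\alpha=\sum_{l\ge1}\alpha_l$. By hypothesis $3\alpha/n\le1/2$. We use the two bounds
$$\sum_{|I|=k}\prod_{l\in I}\alpha_l\le\frac{\alpha^k}{k!},\qquad |R_I'|^2\le|I|\,|R_I|^2\sum_{l\in I}|R_l|^2.$$
Lemma 5 and (5) give
$$\mathbb E|f|^2\le\sum_{k\ge1}\Big(\frac{3\alpha}n\Big)^k,\qquad\mathbb E|u^\top\Xi v|^2\le\frac{3w_0^2}n\sum_{k\ge0}(k+1)\Big(\frac{3\alpha}n\Big)^k,$$
$$\mathbb E|f'|^2\le\frac3n\Big(\sum_l\alpha_l|R_l|^2\Big)\sum_{k\ge1}k^2\Big(\frac{3\alpha}n\Big)^{k-1}.$$
Summing the series proves the lemma. ∎

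### 2.3 Proof of Theorem 4

We may assume that $\Lambda^2/n$ is small, since otherwise we can take $\mathcal G=\emptyset$. Consider the four circles
$$|z-\lambda_j|=g/4,\qquad|z-\lambda_j|=g/2,\qquad|z|=\lambda_j\pm g/2 .$$

On each circle, let $y\le5\lambda_j$ be the arc distance from $z$ to the rightmost point. Then $|z-\lambda_l|\gtrsim d_l+y$ for every $l$. For the first two circles this follows from $y\lesssim g$. For the other two, $|z-\lambda_l|\ge d_l/2$, and $z$ has distance at least $y/\pi$ from $[0,\infty)$.

Hence $H_1\lesssim\Lambda_0\le\Lambda$ on all four circles. Moreover,
$$\oint H_2\,|dz|\lesssim\int_0^{5\lambda_j}\Big[\sum_i\Big(\sum_{l\in G_i}\frac{\sigma_l^2}{(d_l+y)^4}\Big)^{1/2}+\kappa\sum_l\frac{\lambda_l}{(d_l+y)^2}\Big]dy\lesssim\Lambda .$$
For $G_0$ we used $d_l>\lambda_j$. In each other group the $d_l$ agree up to a factor 2, and $\int_0^\infty d\,(d+y)^{-2}dy=1$.

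Let $\mathcal G$ be the event that $|f|\le1/4$ on all four circles. On a circle through $z_0$ we have $\sup|f|\le|f(z_0)|+\oint|f'|\,|dz|$. Lemma 6, Minkowski's inequality and Markov's inequality give $\mathbb P(\mathcal G^c)\lesssim\Lambda^2/n$.

On $\mathcal G$, Rouché's theorem shows that $p$ has:

- $j-1$ zeros of modulus above $\lambda_j+g/2$;
- $K-j$ zeros of modulus below $\lambda_j-g/2$;
- one zero within $g/4$ of $\lambda_j$.

The last zero is $\hat\lambda_j$. It is real because $p$ has real coefficients.

Put $P=\psi_j\psi_j^\top$, $R^\perp=R-P/(z-\lambda_j)$ and $\chi_j=\chi/(z-\lambda_j)$. The function $(B-pR^\perp)/\chi_j$ is holomorphic on the disc $|z-\lambda_j|\le g/2$. By (4), it equals $(1+f)P+(z-\lambda_j)\Xi$ on the boundary. Since $p(\hat\lambda_j)=0$, Cauchy's formula gives
$$\frac{B(\hat\lambda_j)}{\chi_j(\hat\lambda_j)}=(1+\eta)P+\frac1{2\pi i}\oint\frac{(z-\lambda_j)\Xi(z)}{z-\hat\lambda_j}\,dz,\qquad|\eta|\le\frac12 .$$
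Define $\Delta$ as the integral term divided by $1+\eta$. Then $|u^\top\Delta v|$ is at most $2g$ times the average of $|u^\top\Xi v|$ over this circle. Lemma 6 gives (2).

For the last assertion, only the first two circles are needed. They have length $O(g)$, and on them $H_2\lesssim\Lambda_0/g$. ∎

We record one consequence. Let $\hat\psi$ be a top left singular vector of $B(\hat\lambda_j)$. The top singular value of $P+\Delta$ is at least $1-\|\Delta\|_2$, and $(I-P)(P+\Delta)=(I-P)\Delta$. Therefore $\ell(\hat\psi,\psi_j)\le4\|\Delta\|_2^2$. Summing (2) over basis vectors yields
$$\mathbb E\big[\mathbf 1_{\mathcal G}\,\ell(\hat\psi,\psi_j)\big]\lesssim\frac{g^2}n\Big(\sum_l\frac{\sigma_l}{d_l^2}\Big)^2.\tag{6}$$

## 3. Proof of Theorem 3

**Upper bound.** Let $Z_i$ be the outer product of the $i$th observation with itself. Then (1) holds with $S=\sqrt2A$ and $\kappa=0$. Take $d_l=|\lambda_l-\lambda_j|$ for $l\ne j$, and $g=\lambda_j/(2\sqrt{V+1})$.

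This choice is admissible. If $\lambda_l\le\lambda_j/2$, then $d_l\ge\lambda_j/2\ge g$. Otherwise $V\ge\lambda_j^2/(2d_l^2)$, which again gives $d_l\ge g$.

An eigenvalue above $2\lambda_j$ has $\lambda_l^2/d_l^2\le4$, and there are fewer than $j$ of these. The others satisfy $\lambda_l^2\le2\lambda_j\lambda_l$. Hence $\Lambda_0^2\lesssim V+j$. Also $\sum_l\sigma_l/d_l^2\lesssim(V+1)/\lambda_j$, so the bound (6) is $O((V+1)/n)$. The last assertion of Theorem 4 now gives the result.

For unknown eigenvalues, use the ordering by modulus. There are $O(\log(2+V))$ nonempty groups, so $\Lambda^2\lesssim\Lambda_0^2\log(2+V)$.

**Lower bound.** Give $(\psi_l)$ the Haar prior. Put $a_l=\langle\hat\psi,\psi_l\rangle$, and let $\rho=\sum_{l\ne j}\mathbb Ea_l^2$ be the Bayes risk.

Rotating the pair $(\psi_j,\psi_l)$ by an angle $\theta$ preserves the prior, and hence preserves $\mathbb E\,a_ja_l$. Differentiating at $\theta=0$ gives
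$$\mathbb E(a_j^2-a_l^2)=\mathbb E(a_ja_l\,\zeta_l),$$
where the score $\zeta_l$ has variance $n(\lambda_j-\lambda_l)^2/(\lambda_j\lambda_l)$. The left side is at least $1-2\rho$. Apply Cauchy–Schwarz, use $a_j^2\le1$, and sum over $l\ne j$. This gives $\rho\ge(1-2\rho)_+^2V/n$, which implies the claim. ∎

## 4. Upper bounds in Theorem 1

Write
$$\mu=\mu_j,\qquad t_l=1+\frac j{1+|l-j|},\qquad \theta_l=\min\{1,(j/l)^a\}.$$
Summing the gaps in (A2) gives $\mu_l\asymp l^{-a}$. It also gives, for a small constant $c_0\le1/4$,
$$|\mu_l-\mu|\ge2d_l\quad(l\ne j),\qquad\text{where }d_l=c_0\max(\mu_l,\mu)/t_l .$$
Note that $d_l\ge d_j=g\asymp\mu/j$. We shall use the elementary sums
$$\sum_lt_l\theta_l\lesssim j\log2j,\qquad\sum_lt_l^2\theta_l\lesssim j^2,\qquad\sum_l(t_l-1)^2\lesssim j^2.\tag{7}$$

### 4.1 Projection bias

Let $A=\Pi_KC\Pi_K$, acting on $\mathcal V_K$, with eigenpairs $(\lambda_l,\psi_l)$.

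**Lemma 7.** Suppose $K/j^2$ exceeds a sufficiently large constant. Then $\lambda_l\le\mu_l$ for all $l$, $\lambda_j\ge\mu-g/2$, and $|\lambda_l-\lambda_j|\ge d_l$ for $l\ne j$. Moreover,
$$\ell(\psi_j,\phi_j)\lesssim j^2/K .$$

*Proof.* Put $b=j^\tau K^{-s}$. Since $1+2\tau-4s<0$ and $s\ge1/2$,
$$b^2j\log2j\lesssim(j^2/K)^{2s}\le j^2/K.\tag{8}$$
Put $\delta_l=|\mu_l-\mu|$ for $l\ne j$, and $\delta_j=2g$. Fix a constant $c_1\ge1$ such that $\mu_l\le\mu/9$ for $l>c_1j$.

Let $w\perp\mathcal V_K$. By (A3), $|\langle w,\phi_l\rangle|\lesssim b\|w\|$ for $l\le c_1j$. Using Bessel's inequality for the other indices, we get
$$\sum_l\frac{\mu_l}{\delta_l}\langle w,\phi_l\rangle^2\le\Big(O(b^2j\log2j)+\frac18\Big)\|w\|^2\le\frac14\|w\|^2.\tag{9}$$
By duality, $\|(I-\Pi_K)C^{1/2}x\|^2\le\frac14\sum_l\delta_l\langle x,\phi_l\rangle^2$ for all $x$.

The operators $A$ and $C^{1/2}\Pi_KC^{1/2}$ have the same nonzero eigenvalues. The min–max principle gives $\lambda_l\le\mu_l$ for all $l$, and $\lambda_l\ge\mu_l-\delta_l/4$ for $l\le j$. Thus, for $l\ne j$, both $|\lambda_l-\lambda_j|$ and $|\mu_l-\lambda_j|$ are at least $3\delta_l/4\ge d_l$.

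Now take $w=(C-\lambda_j)\psi_j$, which is orthogonal to $\mathcal V_K$. For $l\ne j$,
$$\langle\psi_j,\phi_l\rangle=\langle w,\phi_l\rangle/(\mu_l-\lambda_j).$$
The same formula holds on $\ker C$, with eigenvalue $0$. By (9),
$$\|w\|^2=\langle w,C\psi_j\rangle\le L\mu b\|w\|+\tfrac13\|w\|^2,$$
so $\|w\|\lesssim\mu b$. Sum the squared coefficients of $\psi_j$, splitting again at $c_1j$:
$$\ell(\psi_j,\phi_j)\lesssim\frac{\|w\|^2}{\mu^2}\Big(b^2\sum_{l\le c_1j}t_l^2+1\Big)\lesssim j^2b^4+b^2 .$$
By (8), this is $O(j^2/K)$. ∎

### 4.2 A rank-one estimate from each curve

Split the measurements of curve $i$ into two sets, each of size at least $m/3$. Let $U_i$ and $U_i'$ be the averages of $Y_{ih}\,(e_k(T_{ih}))_{k\le K}$ over the two sets. Identify $\mathbb R^K$ with $\mathcal V_K$, and put
$$Z_i=U_iU_i'^\top .$$

**Lemma 8.** We have $\mathbb EZ_i=A$. Condition (1) holds with $\sigma_l\asymp\mu_l+1/m$, where $\kappa=0$ on $\mathcal P_Q$ and $\kappa=\sqrt L$ on $\mathcal P$.

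*Proof.* Write $x=\Pi_KX$, $U=x+\zeta$ and $U'=x+\zeta'$. Given $X$, the vectors $\zeta$ and $\zeta'$ are independent and centered, so $\mathbb EZ=A$. With $\rho(t)=X(t)^2+\mathbb E\varepsilon^2$, each of them satisfies
$$\mathbb E[\langle\zeta,u\rangle^2\mid X]\le\frac3m\int\rho(t)u(t)^2dt .$$

Expand $\langle U,MU'\rangle$ into four terms. By Cauchy–Schwarz and (A1),
$$\mathbb E\langle\zeta,Mx\rangle^2\le\frac3m\int\mathbb E\big[\rho(t)(Mx)(t)^2\big]dt\lesssim\frac{\|MA^{1/2}\|_2^2}m .$$
The term $\langle x,M\zeta'\rangle$ is handled symmetrically. Writing $M(t,t')$ for the kernel of $M$,
$$\mathbb E\langle\zeta,M\zeta'\rangle^2\le\frac9{m^2}\iint\mathbb E[\rho(t)\rho(t')]M(t,t')^2dt\,dt'\lesssim\frac{\|M\|_2^2}{m^2}.$$

The remaining term is $\langle x,Mx\rangle$. Under (Q), its variance is at most $L\|A^{1/2}MA^{1/2}\|_2^2$. Without (Q), take a singular value decomposition of $A^{1/2}MA^{1/2}$ and apply (A1) to each rank-one term. This bounds its root mean square by $\sqrt L\|A^{1/2}MA^{1/2}\|_1$. Adding the four bounds and using $\lambda_l\le\mu_l$ proves (1). ∎

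We now apply Theorem 4 to a sample of $\lfloor n/3\rfloor>K$ curves, with $K$ as in Lemma 7. We have
$$\sigma_l/d_l\lesssim t_l(\theta_l+\beta),\qquad\sigma_l/d_l^2\lesssim t_l^2(\theta_l+\beta)/\mu .$$

By (7), any one group $G_i$ contributes $O(\sqrt K(1+\beta))$ to $\Lambda$. Once $i$ exceeds a constant, $l\in G_i$ forces $t_l\asymp2^i\lesssim j$. Then $|G_i|\lesssim j2^{-i}$, and the group contributes $O(\sqrt{j2^i}(1+\beta))$. These contributions sum to $O(j(1+\beta))$. Therefore
$$\mathbb P(\mathcal G^c)\lesssim\frac KN+\frac{\kappa^2(j\log2j)^2}n.\tag{10}$$

From (6) and (7),
$$\mathbb E\big[\mathbf 1_{\mathcal G}\,\ell(\hat\psi,\psi_j)\big]\lesssim\frac{K^2}{j^2N}.\tag{11}$$

A unit vector $v$ has $\|v\|_*^2\lesssim j^2(1+\beta)/\mu$. So (2) and (7) give
$$\mathbb E\big[\mathbf 1_{\mathcal G}(u^\top\Delta v)^2\big]\lesssim\frac{1+\beta}n\sum_lt_l^2(\theta_l+\beta)u_l^2\lesssim\nu\|u\|^2+u^\top Wu,\tag{12}$$
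for a deterministic matrix $W\succeq0$ with $\operatorname{tr}W\lesssim r_1$.

### 4.3 The adaptive estimator

Split the curves into three samples of size $\lfloor n/3\rfloor$.

1. **Pilot.** On the first sample use $K_0=\lceil\Gamma j^2\rceil$. Let $\hat\mu=\hat\lambda_j$, and let $v$ be a top left singular vector of $B(\hat\lambda_j)$. Put
$$\hat\beta=\frac1{m\hat\mu},\qquad\hat\nu=\frac{\hat\beta(1+\hat\beta)}n,\qquad K_1=\Big\lfloor\frac n{\Gamma(1+\hat\beta)^2}\Big\rfloor .$$
2. **High resolution.** On each of the other two samples use $K_1$ and compute $B(\hat\lambda_j)v/\langle v,B(\hat\lambda_j)v\rangle$. Call the results $y_1$ and $y_2$.
3. **Block thresholding** (compare [3]). Let $D_k$ project onto $\operatorname{span}\{e_l:2^k\le l<2^{k+1}\}$. Keep block $k$ if $\langle D_ky_1,D_ky_2\rangle\ge2^k\hat\nu$. Let $\hat\phi$ be the normalized sum of the kept blocks $D_ky_1$.

If a step is undefined, return $e_1$.

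*Proof of Theorem 1(c).* Fix a large $\Gamma$. We may assume that $r_1$ is below a small constant depending on $\Gamma$ and $\delta$, since otherwise $\ell\le1\lesssim r$.

Apply (10), (11) and Lemma 7 to the pilot. With probability at least $1-\delta/4$, we have $\hat\mu\in[\mu/2,2\mu]$ and $\ell(v,\phi_j)\le0.01$. Condition on such a pilot. Then $\hat\nu\asymp\nu$, $K_1\asymp N/\Gamma$ and $K_0\le K_1<\lfloor n/3\rfloor$.

Let $\psi$ be the $j$th eigenvector of $\Pi_{K_1}C\Pi_{K_1}$. Lemma 7 gives $\ell(\psi,\phi_j)\lesssim\Gamma r_1$. We may therefore choose its sign so that $\langle v,\psi\rangle\ge0.9$.

For the two remaining samples put $\xi_i=\mathbf 1_{\mathcal G_i}\Delta_iv/\langle v,\psi\rangle$. These vectors are i.i.d. By (12), their second-moment matrix $\Omega$ is dominated by a constant multiple of $\nu I+W$.

By (10) and Markov's inequality, with probability at least $1-\delta/4$ both events $\mathcal G_i$ hold and $|\langle v,\xi_i\rangle|\le0.1$. In that case
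$$y_i=\frac{\psi+\xi_i}{\langle v,\psi+\xi_i\rangle},$$
with denominators in $[0.8,1.1]$. Put $S_k=\langle D_k(\psi+\xi_1),D_k(\psi+\xi_2)\rangle$. A kept block has $S_k\gtrsim2^k\nu$, and a dropped block has $S_k\lesssim2^k\nu$.

From now on constants may depend on $\Gamma$. Call block $k$ *high* if $2^k\nu>\Gamma'r$, where $\Gamma'\ge4$ is a further constant. Call it *low* otherwise.

*High blocks.* Since $r/\nu\ge j^2$, (A3) applies and gives
$$\sum_{k\text{ high}}\|D_k\psi\|^2\lesssim j^{2\tau}(r/\nu)^{-2s}+r_1=r_2^{2s+1}r^{-2s}+r_1\le r.\tag{13}$$
We also have $\|\Omega\|_{\rm op}\lesssim r$ and
$$\mathbb E\langle D_k\xi_1,D_k\xi_2\rangle^2=\|D_k\Omega D_k\|_2^2\lesssim2^k\nu^2+r^2.$$
Hence $\mathbb E|S_k|\lesssim r+2^{k/2}\nu$ for high $k$. By Markov's inequality, the probability that some high block is kept is at most a constant times
$$\sum_{k\text{ high}}\Big(\frac r{2^k\nu}+2^{-k/2}\Big)\lesssim\Gamma'^{-1/2}.$$
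Choose $\Gamma'$ to make this at most $\delta/4$.

*Low blocks.* We always have
$$S_k\ge\tfrac12\|D_k\psi\|^2-2\|D_k\xi_1\|^2-2\|D_k\xi_2\|^2.$$
So, whether a low block is kept or dropped, its squared error is at most a constant times $2^k\nu+\|D_k\xi_1\|^2+\|D_k\xi_2\|^2$. The sum of these bounds over low blocks has expectation $O(\Gamma'r)$.

Combine this with (13) and apply Markov's inequality once more. With probability at least $1-\delta$,
$$\Big\|\sum_{k\text{ kept}}D_k(\psi+\xi_1)-\psi\Big\|^2\lesssim r .$$
Since $\ell(y/\|y\|,\psi)\le\|y-\psi\|^2$, it follows that $\ell(\hat\phi,\phi_j)\lesssim r$. All constants used are bounded on compact parameter sets. ∎

### 4.4 From probability to expectation

We combine medians at several confidence levels, as in [6]. Let $k_*=n$ for $\mathcal P_Q$. For $\mathcal P$, let $k_*=\lfloor cn/(j\log2j)^2\rfloor$ with $c$ small. If $k_*=0$, the claimed bound is trivial.

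For each $k\le k_*$, split the curves into $k$ groups of size $\lfloor n/k\rfloor$. Apply part (c) to each group with $\delta=0.1$. Reducing the sample size multiplies $r$ by at most $2k$. So each estimate satisfies $\sqrt\ell<\rho_k$ with probability at least $0.9$, where $\rho_k^2$ is a fixed multiple of $kr$.

Let $\mathcal S_k$ be the set of lines at distance less than $\rho_k$ from more than half of these $k$ estimates. Its diameter is at most $2\rho_k$. By Hoeffding's inequality, $\mathbb P(\phi_j\notin\mathcal S_k)\le e^{-0.32k}$.

Return a point of $\bigcap_{k\le k'\le k_*}\mathcal S_{k'}$, for the least $k$ that makes this open set nonempty. Return $e_1$ if there is no such $k$. Then $\mathbb P(\ell>4\rho_k^2)\lesssim e^{-0.32k}$ for every $k\le k_*$. Summing gives
$$\mathbb E\,\ell\lesssim r+e^{-0.32k_*}.$$
Since $r\ge1/n$, this proves the upper bounds in (a) and (b).

For the last statement of (b), put $x=n/(j\log2j)^2$. If $j\log^2(2j)\le\sqrt n$, then $e^{-cx}\lesssim x^{-2}\le j^2/n$. If $m\log2j\le j^a$, then $e^{-cx}\lesssim1/x\le r_1$.

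## 5. The lower bound in Theorem 1

We use the two types of rotation from [14], with an information bound that needs no growth condition. All models in this section are Gaussian, with noise variance 1 and $\mu_k=k^{-a}$.

**The base model.** Put $\phi_k=e_k$ for $k\notin[j,2j]$. Let $\phi_j,\dots,\phi_{2j}$ be an orthonormal basis of $\operatorname{span}(e_j,\dots,e_{2j})$ with $\|\phi_j\|_{L^4}+\|\phi_{j+1}\|_{L^4}\lesssim1$. Such a basis exists, because a uniform random unit vector in this space has $\mathbb E\|\cdot\|_{L^4}^4\le12L_0^2$. Call the resulting covariance $C_0$.

Since $\phi_k\in\mathcal V_{2k}$, (A3) holds and $\sum_{k\le K}\phi_k(t)^2\le2L_0K$. Summation by parts bounds $\sup_tC_0(t,t)$. Thus this model lies in $\mathcal P_Q$.

**Rotations.** Write $\phi=\phi_j$ and $\mu=\mu_j$. Let $w\perp\phi$ be a unit vector in the span of finitely many $\phi_k$. Let $O$ rotate $\phi$ toward $w$ by an angle $\theta\le1/2$, and put $C_w=OC_0O^\top$. Then $C_w-C_0=(OC_0-C_0O)O^\top$. With $w'=(\mu-C_0)w$,
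$$OC_0-C_0O=\sin\theta\,(w'\otimes\phi+\phi\otimes w')-(1-\cos\theta)(w\otimes C_0w-C_0w\otimes w).\tag{14}$$

**Information.** Condition on the design points of one curve, and let $\Phi$ denote evaluation at these points. Let $\Sigma_0,\Sigma_w\succeq I$ be the covariance matrices of the $m$ observations. Bounding the Kullback–Leibler divergence by its symmetrization gives
$$\mathrm{KL}\le\tfrac12\|\Sigma_0^{-1/2}(\Sigma_w-\Sigma_0)\Sigma_w^{-1/2}\|_2^2.\tag{15}$$

A term $x\otimes y$ in (14) contributes $\|\Sigma_0^{-1/2}\Phi x\|\,\|\Sigma_w^{-1/2}\Phi Oy\|$ to this norm. Since $C_0\succeq x\otimes x/\|C_0^{-1/2}x\|^2$,
$$\|\Sigma_0^{-1/2}\Phi x\|^2\le\min\{\|\Phi x\|^2,\|C_0^{-1/2}x\|^2\}.$$
The analogous bound holds for $Oy$ under $C_w$. Also $\mathbb E\|\Phi x\|^4\le m^2\|x\|_{L^4}^4$. By Cauchy–Schwarz, the expected squared contribution of $x\otimes y$ is at most
$$\min\{m\|x\|_{L^4}^2,\|C_0^{-1/2}x\|^2\}\cdot\min\{m\|Oy\|_{L^4}^2,\|C_0^{-1/2}y\|^2\}.\tag{16}$$

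**The term $r_1$.** Take $w=\phi_{j+1}$. The rotated model lies in $\mathcal P_Q$ for the same reasons as $C_0$. Here (14) reduces to $\sin\theta\,(\mu_j-\mu_{j+1})(w\otimes\phi+\phi\otimes w)$. By (16), the total divergence is at most a constant times
$$n\theta^2j^{-2a-2}\min(m,j^a)^2\lesssim\theta^2/r_1 .$$
Take $\theta^2=c\min(1,r_1)$ with $c$ small. Le Cam's two-point method gives $\mathcal R_j(\mathcal P_Q)\gtrsim\min(1,r_1)$.

**The term $r_2$.** It remains to treat the case $r_1\le1$ and $r_2\ge c_2r_1$, for a large constant $c_2$. Then $r_2\le1$ and $M=\lceil r_2/\nu\rceil\ge c_2j^2$. Take $\theta^2=cr_2$ with $c$ small, and
$$w=M^{-1/2}\sum_{M<k\le2M}\omega_ke_k,$$
where the $\omega_k$ are independent uniform signs.

These models lie in $\mathcal P_Q$. For $k\ne j$ we have $O\phi_k\in\mathcal V_{2k}$. For $k=j$, (A3) holds because $\theta\le j^\tau(2M)^{-s}$. The additional pointwise variance is at most a constant times
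$$\mu\theta^2M\lesssim j^{2\tau-a}M^{1-2s}\le j^{2\tau+2-4s-a}\le1 .$$

By Khintchine's inequality, $w$, $C_0w/\mu$ and their images under $O$ have bounded $\mathbb E\|\cdot\|_{L^4}^4$. So does $O\phi$. Also $\|C_0^{-1/2}\phi\|^2=1/\mu$ and $\|C_0^{1/2}w\|^2\le\mu$. By (14)–(16), the total divergence from the base model, averaged over $\omega$, is at most a constant times
$$n\theta^2m\mu\min(m\mu,1)\lesssim\theta^2/\nu\le cM .$$

Two sign vectors at Hamming distance $h$ give eigenfunctions with $\ell\ge2h\sin^2\theta/M$. Call an estimate successful if its loss is at most $\sin^2\theta/8$. The sign vectors for which a given estimate succeeds lie in a Hamming ball of radius $M/4$. Such a ball has prior mass at most $e^{-M/8}$.

Fano's inequality in the form of [7] bounds the success probability by the average divergence plus $\log2$, divided by $M/8$. This is at most $1/2$ when $c$ is small and $c_2$ is large. Hence $\mathcal R_j(\mathcal P_Q)\gtrsim r_2$, and Theorem 1 is proved. ∎

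## 6. Proof of Theorem 2

We give two neighboring eigenfunctions a common high-frequency component of squared norm about $1/j$. It is undetectable, but it turns the eigenfunctions by a constant angle.

**Construction.** Let $C_0=\sum_kk^{-a}e_k\otimes e_k$. Choose a power of two $M$ with
$$\tfrac14j^{(2\tau+1)/(2s)}<M\le\tfrac12j^{(2\tau+1)/(2s)}.$$
Divide $[0,1]$ into $M$ equal cells. On cell $k$, let $w$ equal $\omega_k$ on the left half and $-\omega_k$ on the right half, with independent uniform signs $\omega_k$. Then $w^2=1$ and $w\in\mathcal V_{2M}\ominus\mathcal V_M$.

Put $x=(e_j+e_{j+1})/\sqrt2$ and $b=\tan\theta=1/(2\sqrt j)$. Let $O$ rotate $x$ toward $w$ by the angle $\theta$. Define
$$G=I+(\sec\theta-1)\,x\otimes x,\qquad C_w=OGC_0GO^\top .$$
The null model is Gaussian, with covariance $C_0$ and noise variance 1. The alternatives are Gaussian, with covariance $C_w$ and noise variance $1-b^2\bar\mu$, where $\bar\mu=\langle x,C_0x\rangle$.

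Put $\alpha=b\mu_j$. We have $\sqrt M\asymp j^{\gamma-1}$ and $2<\gamma<3$. The assumption on $n$ therefore gives
$$j^2=o(M),\qquad n\alpha^2=o(\sqrt M),\qquad n\alpha^4=o(1).\tag{17}$$

**Membership and separation.** Let $A_0$ be the part of $C_0$ acting on $\operatorname{span}(e_j,e_{j+1})$. In this basis,
$$\frac j{\mu_j}(GA_0G-\mu_jI)\longrightarrow\begin{pmatrix}1/8&1/8\\1/8&1/8-a\end{pmatrix}.$$
The two eigenvalues move by at most $(1/4+o(1))\mu_j/j$, while the neighboring gaps are $(a+o(1))\mu_j/j$. So the ordering and (A2) are preserved. The limit matrix is not diagonal and $\|O-I\|_{\rm op}\to0$. Hence the $j$th eigenfunction of $C_w$ stays at a fixed positive angle from $e_j$, uniformly in $w$.

The $j$th and $(j+1)$th eigenfunctions lie in $\mathcal V_{2M}$. Their components outside $\mathcal V_{j+1}$ have norm at most $j^{-1/2}\le j^\tau(2M)^{-s}$. Every other eigenfunction $Oe_k$ lies in $\mathcal V_{2k}$. Thus (A3) holds. Pointwise variances are bounded as in Section 5, using $|w|=1$. So all these models lie in $\mathcal P_Q$ for large $j$.

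**A negligible remainder.** Put $y=A_0x$, so that $\|y\|_{L^\infty}\lesssim\mu_j$. Since $OGx=x+bw$,
$$C_w-C_0=b(w\otimes y+y\otimes w)+b^2\bar\mu\,w\otimes w+F_w,$$
where $F_w=O(C_0-A_0)O^\top-(C_0-A_0)$. Because $(C_0-A_0)x=0$, the kernel of $F_w$ satisfies
$$|F_w(t,t')|\lesssim b\,\big(|C_0w(t)|+|C_0w(t')|+M^{-a}\big),$$
and $\|C_0w\|\le M^{-a}$. By (15), deleting $F_w$ from the $2\times2$ covariance matrices of the observations costs total divergence
$$O(nb^2M^{-2a})=o(M^{1/2-a})=o(1).$$
We may therefore delete it.

**Indistinguishability.** Given $(T_1,T_2)$, the alternative covariance matrix is now $\Sigma_0+J_w$, where
$$(J_w)_{hh'}=b\{w(T_h)y(T_{h'})+y(T_h)w(T_{h'})\}+b^2\bar\mu\,w(T_h)w(T_{h'})\mathbf 1_{h\ne h'} .$$
The diagonal of the last term has been cancelled by the change in noise variance.

Put $S_w=\Sigma_0^{-1/2}J_w\Sigma_0^{-1/2}$, which has norm $O(\alpha)$. Let $L_w$ be the likelihood ratio for one curve. A Gaussian integral gives
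$$\mathbb E_0[L_wL_{w'}]=\mathbb E_T\det(I-S_wS_{w'})^{-1/2}=1+\alpha^2\Psi(\omega,\omega')+O(\alpha^4),$$
where $\Psi=\mathbb E_T\operatorname{tr}(S_wS_{w'})/(2\alpha^2)$.

Changing one of the $2M$ signs matters only when a design point falls in the corresponding cell. It therefore changes $\Psi$ by $O(1/M)$. Also $\mathbb E_\omega J_w=0$ unless both design points share a cell, so $\mathbb E\Psi=O(1/M)$.

Let $\chi^2$ be the chi-square divergence of the mixture of alternatives from the null. The bounded-differences bound on the moment generating function gives
$$1+\chi^2\le\mathbb E\exp\{n\alpha^2\Psi+O(n\alpha^4)\}\le\exp\Big\{O\Big(\frac{(n\alpha^2)^2+n\alpha^2}M+n\alpha^4\Big)\Big\}.$$
By (17), the right side tends to 1. So the total variation distance between the mixture and the null tends to zero, while their $j$th eigenfunctions remain separated. Le Cam's method gives $\liminf\mathcal R_j(\mathcal P_Q)>0$.

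Finally, for $m=2$ we have $\nu\asymp1/N\asymp j^{2a}/n$. Hence $r\to0$ when $n/j^{2a+\gamma_0}\to\infty$. ∎
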